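\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}

\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof of the vanishing rigid body limit\\ in a viscous compressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body of size $\eps$ moving freely in a viscous fluid with pressure $\rho^\gamma$, inside a bounded three dimensional domain. Bravin and Ne\v{c}asov\'a proved that the weak solutions converge as $\eps\to0$ to a weak solution of the compressible Navier--Stokes system, if $\gamma\geq6$ and the body is not too light. We give a short proof of this theorem. One explicit radial test function shows that the pressure near the body is negligible, so no Bogovski\u{\i} or restriction operator is needed. The div-curl lemma is not needed either. The same proof covers every $\gamma>3$, with no condition on the mass or the inertia of the body.
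\end{abstract}

\section{Introduction}

The subject of this note is a compressible viscous fluid, with pressure $\rho^\gamma$, that carries a rigid body of size $\eps$. One expects the body to leave no trace as $\eps\to0$. Bravin and Ne\v{c}asov\'a \cite{BN} proved this for $\gamma\geq6$, under lower bounds on the mass and the inertia matrix. Our aim is a simpler proof of their theorem.

Questions of this kind were first studied for fixed holes in an incompressible fluid, see \cite{All}. A small moving body in a viscous incompressible fluid is treated in \cite{LT,HI}. In \cite{FRZ:inc} several bodies are allowed and their densities play no role, and large clouds of bodies are considered in \cite{BFRZ}.

For a compressible fluid the obstruction is the pressure. Multiplying a test function by a cut-off $\eta_\eps$ that vanishes near the body produces the term $\rho_\eps^\gamma\nabla\eta_\eps$, and $\nabla\eta_\eps$ is bounded in no Lebesgue space better than $L^3$. For fixed holes and $\gamma>6$, Lu and Schwarzacher \cite{LS} control this term by bounding the pressure in a space better than $L^{3/2}$, using a Bogovski\u{\i} operator for the perforated domain. In \cite{BN} that operator moves with the body, and much of the proof is spent on its time derivative.

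Later works modify the test functions so that their divergence stays under control. For fixed holes this is done by Bravin \cite{Bra} and by Oschmann and Pokorn\'y \cite{OP}, who reach $\gamma>3$ in three dimensions. For a moving body the closest later work is that of Feireisl, Roy and Zarnescu \cite{FRZ}. They treat a homogeneous ball in $\R^3$ for all $\gamma>3/2$, under upper and lower bounds on its density. Their proof rests on two restriction operators. The second contains a Bogovski\u{\i} operator on a moving annulus and has to be estimated in negative norms as well.

We keep the plain cut-off and estimate the troublesome term directly. If $z$ is the position relative to the body, the field
\[
\zeta_\eps=\eps\,\eta_\eps\frac{z}{|z|^2}
\]
vanishes near the body, scales like $\eta_\eps$, and satisfies $\DIV\zeta_\eps\geq\frac14|\nabla\eta_\eps|$. Since the pressure is nonnegative, testing with $\zeta_\eps$ gives $\rho_\eps^\gamma\nabla\eta_\eps\to0$ in $L^1_\loc$ from the energy bounds alone. The body therefore acts as a force that tends to zero in $L^1_\loc$. Such a force does not disturb the compactness argument of Lions \cite{Lions}, because for $\gamma>3$ the test function $\nabla\Delta^{-1}\rho_\eps$ of that argument is bounded. We give this last part in full. Its usual commutator or div-curl lemma is replaced by one integration by parts in the continuity equation.

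Several ingredients are borrowed. The moving cut-off is used in \cite{HI,BN}. The idea of bounding the velocity of the body by a Lebesgue norm of the velocity field, and not by its kinetic energy, is taken from \cite{FRZ:inc}. Radial test fields are a known source of weighted pressure estimates for steady compressible flows \cite{FGS,PS}, and our way of localizing one is the classical vector field proof of Hardy's inequality. The use of the effective viscous flux together with $\rho\log\rho$ is due to Lions. What we believe to be new is the use of a radial field to remove the body.

\subsection{Formulation of the problem}

Let $\Omega\subset\R^3$ be a bounded regular domain and let $0<T<\infty$. At time $t$ the body occupies $\calS(t)\subset\Omega$ and the fluid fills $\F(t)=\Omega\setminus\calS(t)$. The density and the velocity of the fluid satisfy
\begin{equation}\label{NS}
\begin{gathered}
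\partial_t\rho+\DIV(\rho u)=0,\\
\partial_t(\rho u)+\DIV(\rho u\otimes u)+\nabla\rho^\gamma=\DIV\bbS(\nabla u),\\
u|_{\partial\Omega}=0,
\end{gathered}
\end{equation}
the first two equations being posed in $\F(t)$. We keep the normalization of \cite{BN}:
\[
\bbS(\nabla u)=\mu Du+(\lambda+\mu)\DIV u\,\bbI,\qquad \mu>0,\quad 3\lambda+2\mu\geq0,
\]
where $Du$ is the symmetric gradient. The body has mass $m$, center of mass $x_\calS$, inertia matrix $\calJ$ and angular velocity $\omega$. With $\Sigma=\bbS(\nabla u)-\rho^\gamma\bbI$ and $n$ the normal pointing into the body, the coupling is
\begin{equation}\label{RB}
\begin{gathered}
u=x_\calS'+\omega\times(x-x_\calS)\quad\text{on }\partial\calS(t),\\
m x_\calS''=-\int_{\partial\calS(t)}\Sigma n,\qquad
(\calJ\omega)'=-\int_{\partial\calS(t)}(x-x_\calS)\times\Sigma n .
\end{gathered}
\end{equation}
The expected limit problem is \eqref{NS} in the whole of $\Omega$.

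\subsection{Definition of weak solutions}

We use the weak solutions of \cite{BN}, whose existence is due to Feireisl \cite{Fei}. Put $Q=[0,T)\times\Omega$ and $P(\rho)=\rho^\gamma/(\gamma-1)$, and write $\iint$ for the integral over $Q$. The letter $\varrho$ denotes the density of fluid and body together. Densities and velocities are extended by zero outside $\Omega$.

The data are a Lipschitz domain $\calS_0\subset\Omega$, a density $0\leq\varrho_0\in L^\gamma(\Omega)$ that is positive on $\calS_0$, and a momentum $q_0$. The momentum vanishes where $\varrho_0$ does, $|q_0|^2/\varrho_0$ is integrable, and $q_0/\varrho_0$ is a rigid velocity field on $\calS_0$.

\begin{Definition}\label{def:RB}
A triple $(\calS,\varrho,u)$ is a weak solution of \eqref{NS}--\eqref{RB} if the following conditions hold.
\begin{enumerate}
\item[(i)] $0\leq\varrho\in L^\infty(0,T;L^\gamma(\Omega))$ and $u\in L^2(0,T;W^{1,2}_0(\Omega))$.
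\item[(ii)] $\calS(t)=\Theta_t(\calS_0)\subset\Omega$, where the $\Theta_t$ are isometries, absolutely continuous in $t$, with $\Theta_0=\mathrm{id}$ and $\partial_t\Theta_ty=u(t,\Theta_ty)$ for a.e.\ $(t,y)\in(0,T)\times\calS_0$.
\item[(iii)] The equation $\partial_t\varrho+\DIV(\varrho u)=0$, with datum $\varrho_0$, holds on $[0,T)\times\R^3$ in the distributional and in the renormalized sense.
\item[(iv)] For every $\varphi\in C_c^\infty(Q;\R^3)$ that is a rigid velocity field in a space-time neighbourhood of the closed body,
\begin{equation}\label{weak}
\int_\Omega q_0\cdot\varphi(0)+\iint\Big(\varrho u\cdot(\partial_t+u\cdot\nabla)\varphi+\varrho^\gamma\DIV\varphi-\bbS(\nabla u):\nabla\varphi\Big)=0 .
\end{equation}
\item[(v)] For a.e.\ $\tau\in(0,T)$,
\begin{multline*}
\int_\Omega\Big(\frac12\varrho|u|^2+P(\varrho)\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\Big(\mu|Du|^2+\lambda|\DIV u|^2\Big)\\
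\leq\int_\Omega\Big(\frac{|q_0|^2}{2\varrho_0}+P(\varrho_0)\Big).
\end{multline*}
\end{enumerate}
\end{Definition}

In \cite{BN}, condition (ii) is written as the transport of $\one_{\calS(t)}$ by the rigid velocity. The maps $\Theta_t$ are the flow of that velocity, see Remark 1 there. Nothing below changes if the dissipation in (v) is replaced by $\bbS(\nabla u):\nabla u$.

\begin{Definition}\label{def:NS}
A pair $(\rho,u)$ is a weak solution of \eqref{NS} in $\Omega$ with data $(\rho_0,q_0)$ if (i), (iii) and (v) hold with $\rho$ in place of $\varrho$, and \eqref{weak} holds for every $\varphi\in C_c^\infty(Q;\R^3)$.
\end{Definition}

\section{Main result and discussion}

Fix a Lipschitz domain $\calS_0\subset B_1(\bar x)$. The initial bodies are $\calS_{0,\eps}=\bar x+\eps(\calS_0-\bar x)\subset\Omega$, and $\F_{0,\eps}=\Omega\setminus\calS_{0,\eps}$. The density on $\calS_{0,\eps}$ is arbitrary. We denote the fluid parts of the densities by
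\[
\rho_{0,\eps}=\one_{\F_{0,\eps}}\varrho_{0,\eps},\qquad \rho_\eps(t)=\one_{\F_\eps(t)}\varrho_\eps(t).
\]

\begin{Theorem}\label{main}
Let $\gamma>3$. Let $(\calS_\eps,\varrho_\eps,u_\eps)$ be weak solutions of \eqref{NS}--\eqref{RB} with data $(\calS_{0,\eps},\varrho_{0,\eps},q_{0,\eps})$ such that
\begin{equation}\label{data}
\rho_{0,\eps}\to\rho_0\ \text{ in }L^\gamma(\Omega),\qquad
\frac{|q_{0,\eps}|^2}{\varrho_{0,\eps}}\to\frac{|q_0|^2}{\rho_0}\ \text{ in }L^1(\Omega),
\end{equation}
where $q_0$ is the limit of $\one_{\F_{0,\eps}}q_{0,\eps}$ in the sense of distributions. Then, along a subsequence,
\begin{equation}\label{conv}
\rho_\eps\to\rho\ \text{ in }C_w([0,T];L^\gamma(\Omega)),\qquad
u_\eps\rightharpoonup u\ \text{ in }L^2(0,T;W^{1,2}_0(\Omega)),
\end{equation}
and $(\rho,u)$ is a weak solution of \eqref{NS} in $\Omega$ with data $(\rho_0,q_0)$.
\end{Theorem}

This contains Theorem 1 of \cite{BN}, which assumes in addition that $\gamma\geq6$ and
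\[
m_\eps\,\eps^{-\frac{3\gamma-4}{\gamma}}\to\infty,\qquad
\eps^{-2-\frac{3\gamma-4}{\gamma}}\inf_{|\xi|=1}\xi\cdot\calJ_\eps\xi\to\infty .
\]
It does not cover the range $3/2<\gamma\leq3$ of \cite{FRZ}.

\begin{Remark}
The identification of $q_0$ as the limit of the initial momenta is left implicit in \cite{BN}. It is needed, because \eqref{data} does not distinguish $q_0$ from $-q_0$, and it costs no generality. Indeed, under \eqref{data} alone, every subsequence of $\one_{\F_{0,\eps}}q_{0,\eps}$ has a weak limit point $\tilde q_0$ by \eqref{bounds} below. Our proof then gives the same conclusion with $\tilde q_0$ in place of $q_0$ in \eqref{weak}. Since \eqref{weak} determines the initial momentum, the limit has datum $q_0$ exactly when $\tilde q_0=q_0$.
\end{Remark}

\begin{Remark}
We use \eqref{weak} only for test functions that vanish near the body, so Newton's laws enter only through the energy inequality. Contacts with $\partial\Omega$ are allowed. With the curve $h_\eps$ below taken constant, the proof also applies to a fixed obstacle, which is Corollary 1 of \cite{BN}.
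\end{Remark}

\section{Proof of the main theorem}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $L^aL^b$ for $L^a(0,T;L^b(\Omega))$, and
\[
\calT_\eps=\partial_t+u_\eps\cdot\nabla .
\]
The spaces $L^r_\loc(Q)$ refer to compact subsets of $Q$, which may meet $\{t=0\}$. Constants may depend on the function $\psi\in C_c^\infty(Q)$ used to localize, but not on $\eps$. Subsequences are not relabelled. Besides the Sobolev embeddings, we use three classical facts.

\begin{enumerate}
\item[(A)] (Calder\'on--Zygmund, see \cite[Chapter 9]{GT}.) Let $\Delta^{-1}$ be the Newtonian potential on $\R^3$. For $\gamma>3$, the operator $\nabla\Delta^{-1}$ is bounded from $L^\gamma(\Omega)$ to $W^{1,\gamma}(\R^3)$, hence compact from $L^\gamma(\Omega)$ to $C(\overline\Omega)$. The operator $\nabla\Delta^{-1}\DIV$ is bounded on $L^2(\R^3)$.

\item[(B)] (Aubin--Lions, see \cite[Corollary 4]{Sim}.) A sequence bounded in $L^2L^2$, whose time derivatives are bounded in $L^1(0,T;W^{-3,2}(\Omega))$, is relatively compact in $L^2(0,T;W^{-1,2}(\Omega))$.

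\item[(C)] (DiPerna--Lions \cite{DL}, see also \cite[Chapter 6]{NS}.) Let $0\leq\rho\in L^\infty L^\gamma$ with $\gamma>2$, and let $u\in L^2(0,T;W_0^{1,2}(\Omega))$. Suppose they solve the continuity equation in distributions on $[0,T)\times\R^3$ with datum $\rho_0$. Then $\rho$ is a renormalized solution, $\rho\in C_w([0,T];L^\gamma(\Omega))$, and
\[
\iint\rho\DIV u=\int_\Omega\rho_0\log\rho_0-\int_\Omega(\rho\log\rho)(T).
\]
\end{enumerate}

\subsection{Energy estimate and velocity of the body}

We first separate the fluid from the body, as in \cite{Fei}. Test (iii) with $\phi(t,\Theta_t^{-1}x)$, where $\phi\in C_c^\infty([0,T)\times\calS_{0,\eps})$; this is allowed by mollification. By (ii) we obtain $\varrho_\eps(t,\Theta_ty)=\varrho_{0,\eps}(y)$ for $y\in\calS_{0,\eps}$. Again by (ii), $\one_{\calS_\eps}\varrho_\eps$ solves the continuity equation with velocity $u_\eps$. By linearity so does $\rho_\eps$:
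\begin{equation}\label{cont}
\partial_t\rho_\eps+\DIV(\rho_\eps u_\eps)=0\ \text{ on }[0,T)\times\R^3,\qquad\rho_\eps(0)=\rho_{0,\eps}.
\end{equation}
Moreover the integral of $P(\varrho_\eps)$ over the body is constant in time and cancels in (v). Hence, for a.e.\ $\tau$,
\begin{multline}\label{energy}
\int_\Omega\Big(\frac12\rho_\eps|u_\eps|^2+P(\rho_\eps)\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\Big(\mu|Du_\eps|^2+\lambda|\DIV u_\eps|^2\Big)\\
\leq\int_\Omega\Big(\frac{|q_{0,\eps}|^2}{2\varrho_{0,\eps}}+P(\rho_{0,\eps})\Big).
\end{multline}
For $v,w\in W_0^{1,2}(\Omega)$, integration by parts gives
\begin{equation}\label{korn}
\int_\Omega Dv:Dw=\int_\Omega\Big(\frac12\curl v\cdot\curl w+\DIV v\DIV w\Big).
\end{equation}
As $\mu+\lambda\geq\mu/3$, the dissipation is a coercive quadratic form on $W_0^{1,2}(\Omega)$.

Since $\gamma>3$, we can fix $s\in(2,3)$ with $\frac1s\geq\frac16+\frac1\gamma$. We set $\kappa=\frac32-\frac3s\in(0,\frac12)$. From \eqref{data}, \eqref{energy}, the embedding $W_0^{1,2}\subset L^6$ and H\"older's inequality,
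\begin{equation}\label{bounds}
\begin{gathered}
\|\rho_\eps\|_{L^\infty L^\gamma}+\|\nabla u_\eps\|_{L^2L^2}+\|u_\eps\|_{L^2L^6}\leq C,\\
\|\rho_\eps u_\eps\|_{L^2L^s}+\|\rho_\eps|u_\eps|^2\|_{L^1L^{3/2}}+\|\one_{\F_{0,\eps}}q_{0,\eps}\|_{3/2}\leq C .
\end{gathered}
\end{equation}

By \eqref{cont}, $\partial_t\rho_\eps$ is bounded in $L^2(0,T;W^{-1,2}(\Omega))$. The Arzel\`a--Ascoli theorem and weak compactness give a subsequence satisfying \eqref{conv}. In particular $\rho_\eps\to\rho$ in $C([0,T];W^{-1,2}(\Omega))$, and therefore
\begin{equation}\label{rhou}
\rho_\eps u_\eps\rightharpoonup\rho u\quad\text{and}\quad\rho_\eps u\rightharpoonup\rho u\quad\text{in }L^2(Q).
\end{equation}
Thus $(\rho,u)$ solves the continuity equation with datum $\rho_0$, and it is a renormalized solution by (C).

The energy inequality also passes to the limit. Integrate \eqref{energy} against a bounded function $\theta(\tau)\geq0$. For the kinetic energy use $\rho_\eps|u_\eps|^2\geq2\rho_\eps u_\eps\cdot u-\rho_\eps u\cdot u$ and \eqref{rhou}. The other two terms on the left are convex, hence weakly lower semicontinuous, and the right side converges by \eqref{data}. So only the momentum equation remains to be proved.

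Let $h_\eps(t)$ be the geometric centroid of $\calS_\eps(t)$. The body lies in the closed ball of radius $2\eps$ around $h_\eps(t)$. By (ii), $h_\eps'$ is the mean of $u_\eps$ over the body, whose volume is $\eps^3|\calS_0|$. Consequently
\begin{equation}\label{speed}
|h_\eps'(t)|\leq C\eps^{-1/2}\|u_\eps(t)\|_6 .
\end{equation}

\subsection{A cut-off and the pressure near the body}

Let $\X$ be the space of continuous vector fields $\varphi$ with compact support in $Q$ such that $\nabla\varphi\in L^\infty(Q)$ and $\partial_t\varphi\in L^2(Q)$. If $\varphi\in\X$ vanishes for $|x-h_\eps(t)|\leq3\eps$, then
\begin{equation}\label{mom}
\iint\rho_\eps^\gamma\DIV\varphi=\iint\Big(\bbS(\nabla u_\eps):\nabla\varphi-\rho_\eps u_\eps\cdot\calT_\eps\varphi\Big)-\int_\Omega q_{0,\eps}\cdot\varphi(0).
\end{equation}
To see this, extend $\varphi$ evenly in time, mollify in $(t,x)$ and apply \eqref{weak}. The mollified fields vanish near the body because $h_\eps$ is uniformly continuous. They converge uniformly, their gradients converge boundedly a.e., and their time derivatives converge in $L^2$.

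Fix a smooth radial function $\eta$ on $\R^3$, nondecreasing in $|y|$, with $\eta=0$ for $|y|\leq3$ and $\eta=1$ for $|y|\geq4$. Put
\[
\zeta(y)=\eta(y)\frac{y}{|y|^2},\qquad z=x-h_\eps(t),\qquad\eta_\eps=\eta(z/\eps),\qquad\zeta_\eps=\zeta(z/\eps).
\]
For each $t$, the function $1-\eta_\eps$ is supported in a ball of radius $4\eps$. The functions $\eta_\eps$ and $\zeta_\eps$ obey the same estimate.

\begin{Lemma}\label{scaling}
For $W_\eps=\eta_\eps$ and for $W_\eps=\zeta_\eps$,
\[
\iint\Big(|\nabla u_\eps|\,|\nabla W_\eps|+\rho_\eps|u_\eps|\,|\calT_\eps W_\eps|\Big)\leq C\eps^\kappa .
\]
\end{Lemma}

\begin{proof}
Both $|\nabla\eta|$ and $|\nabla\zeta|$ are at most $C(1+|y|)^{-2}$. Hence $\|\nabla W_\eps\|_r\leq C\eps^{3/r-1}$ for every $r>3/2$. Taking $r=2$ bounds the first term by $C\eps^{1/2}$.

Next, $\calT_\eps W_\eps=(u_\eps-h_\eps')\cdot\nabla W_\eps$. Let $s'>3/2$ be the exponent conjugate to $s$, and let $\frac1r=\frac1{s'}-\frac16$. By \eqref{speed},
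\[
\|\calT_\eps W_\eps\|_{s'}\leq\|u_\eps\|_6\|\nabla W_\eps\|_r+|h_\eps'|\,\|\nabla W_\eps\|_{s'}\leq C\eps^\kappa\|u_\eps\|_6 .
\]
We conclude with the bound on $\rho_\eps u_\eps$ in $L^2L^s$.
\end{proof}

The next estimate is the key point of the proof.

\begin{Proposition}\label{key}
For every $\psi\in C_c^\infty(Q)$,
\[
\iint\psi^2\rho_\eps^\gamma|\nabla\eta_\eps|\leq C\eps^\kappa .
\]
\end{Proposition}

\begin{proof}
We have $\zeta_\eps=\eps\eta_\eps z/|z|^2$ and $\DIV(z/|z|^2)=1/|z|^2$. Also $\nabla\eta_\eps=|\nabla\eta_\eps|\,z/|z|$, and this vanishes for $|z|\geq4\eps$. Completing the square,
\begin{align*}
\DIV(\psi^2\zeta_\eps)&=\frac{\eps}{|z|}\psi^2|\nabla\eta_\eps|+\eps\eta_\eps\bigg(\Big|\nabla\psi+\psi\frac{z}{|z|^2}\Big|^2-|\nabla\psi|^2\bigg)\\
&\geq\frac14\psi^2|\nabla\eta_\eps|-\eps|\nabla\psi|^2 .
\end{align*}
Take $\varphi=\psi^2\zeta_\eps$ in \eqref{mom}. Since $\rho_\eps^\gamma$ is nonnegative and bounded in $L^1(Q)$, the left side is at least $\frac14\iint\psi^2\rho_\eps^\gamma|\nabla\eta_\eps|-C\eps$.

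On the right side, the terms in which $\zeta_\eps$ is differentiated are $O(\eps^\kappa)$ by Lemma \ref{scaling}. The others are bounded by
\[
C\|\zeta_\eps\|_{L^\infty L^3}\Big(\big\||\nabla u_\eps|+\rho_\eps|u_\eps|+\rho_\eps|u_\eps|^2\big\|_{L^1L^{3/2}}+\|\one_{\F_{0,\eps}}q_{0,\eps}\|_{3/2}\Big).
\]
This is $O(\eps^{1/2})$ by \eqref{bounds}, because $|\zeta_\eps|\leq(\eps/|z|)^{1/2}$.
\end{proof}

Now put
\[
p_\eps=\eta_\eps\rho_\eps^\gamma,\qquad q_\eps=\eta_\eps\rho_\eps u_\eps,\qquad
f_\eps=\rho_\eps u_\eps\calT_\eps\eta_\eps+\rho_\eps^\gamma\nabla\eta_\eps-\bbS(\nabla u_\eps)\nabla\eta_\eps .
\]
Lemma \ref{scaling} and Proposition \ref{key} give
\begin{equation}\label{force}
f_\eps\to0\quad\text{in }L^1_\loc(Q).
\end{equation}
For \emph{every} $\varphi\in\X$ we may test \eqref{mom} with $\eta_\eps\varphi$. The result is
\begin{equation}\label{cut}
\iint p_\eps\DIV\varphi=\Lambda_\eps(\varphi),
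\end{equation}
where
\[
\Lambda_\eps(\varphi):=\iint\Big(\eta_\eps\bbS(\nabla u_\eps):\nabla\varphi-q_\eps\cdot\calT_\eps\varphi-f_\eps\cdot\varphi\Big)-\int_\Omega\eta_\eps(0)q_{0,\eps}\cdot\varphi(0).
\]
From here on, the motion of the body plays no role.

\subsection{Improved pressure estimate}

Let $\Phi_\eps=\nabla\Delta^{-1}\rho_\eps$ and $\Phi=\nabla\Delta^{-1}\rho$. By \eqref{cont}, $\partial_t\Phi_\eps=-\nabla\Delta^{-1}\DIV(\rho_\eps u_\eps)$, and likewise for $\Phi$. Thus (A), \eqref{bounds} and \eqref{conv} show that these fields are continuous in $(t,x)$ and that
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_\eps\to\Phi\ \text{ uniformly on }Q,\\
\|\Phi_\eps\|_{L^\infty(Q)}+\|\nabla\Phi_\eps\|_{L^\infty L^\gamma}+\|\partial_t\Phi_\eps\|_{L^2L^2}\leq C .
\end{gathered}
\end{equation}
The same bounds hold for $\Phi$. Since $\gamma>3$, it follows that $\calT_\eps(\psi\Phi_\eps)$ and $\calT_\eps(\psi\Phi)$ are bounded in $L^2(Q)$ for each $\psi\in C_c^\infty(Q)$. Hence $\Lambda_\eps(\psi\Phi_\eps)$ and $\Lambda_\eps(\psi\Phi)$ are well defined and bounded.

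\begin{Proposition}\label{press}
The sequence $\eta_\eps\rho_\eps^{\gamma+1}$ is bounded in $L^1_\loc(Q)$, and $\eta_\eps\rho_\eps\rightharpoonup\rho$ in $L^{\gamma+1}_\loc(Q)$. Moreover, for $0\leq\psi\in C_c^\infty(Q)$,
\begin{equation}\label{diff}
\iint\psi p_\eps(\rho_\eps-\rho)\leq\Lambda_\eps\big(\psi(\Phi_\eps-\Phi)\big)-\iint p_\eps\nabla\psi\cdot(\Phi_\eps-\Phi).
\end{equation}
\end{Proposition}

\begin{proof}
Let a superscript $\delta$ denote convolution in $x$ with a standard nonnegative mollifier. Then $\psi\Phi_\eps^\delta\in\X$, and \eqref{cut} gives
\[
\iint\psi p_\eps\rho_\eps^\delta=\Lambda_\eps(\psi\Phi_\eps^\delta)-\iint p_\eps\nabla\psi\cdot\Phi_\eps^\delta .
\]
Let $\delta\to0$ with $\eps$ fixed. Then $\Phi_\eps^\delta$ converges uniformly, $\partial_t\Phi_\eps^\delta$ converges in $L^2(Q)$, and $\nabla\Phi_\eps^\delta(t)$ converges in $L^\gamma$, boundedly in $t$. So the right side converges, and Fatou's lemma yields
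\begin{equation}\label{fatou}
\iint\psi p_\eps\rho_\eps\leq\Lambda_\eps(\psi\Phi_\eps)-\iint p_\eps\nabla\psi\cdot\Phi_\eps\leq C .
\end{equation}
This is the first claim. As $0\leq\eta_\eps\leq1$, it bounds $p_\eps$ in $L^{1+1/\gamma}_\loc(Q)$ and $\eta_\eps\rho_\eps$ in $L^{\gamma+1}_\loc(Q)$. The weak limit of $\eta_\eps\rho_\eps$ is $\rho$, because $(1-\eta_\eps)\rho_\eps\to0$ in $L^1(Q)$.

In particular $\rho\in L^{\gamma+1}_\loc(Q)$, so $\rho^\delta\to\rho$ in that space. Repeating the argument with $\Phi$ in place of $\Phi_\eps$ therefore gives the equality
\[
\iint\psi p_\eps\rho=\Lambda_\eps(\psi\Phi)-\iint p_\eps\nabla\psi\cdot\Phi .
\]
Subtracting it from the first inequality in \eqref{fatou} proves \eqref{diff}.
\end{proof}

\subsection{Passage to the limit in the weak formulation}

The following lemma will be used for the convective term and again for the pressure.

\begin{Lemma}\label{strong}
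We have $q_\eps-\rho_\eps u\to0$ in $L^2_\loc(Q)$.
\end{Lemma}

\begin{proof}
Since $\rho_\eps u_\eps$ is bounded in $L^2L^s$ with $s>2$, H\"older's inequality gives $q_\eps-\rho_\eps u_\eps\to0$ in $L^2(Q)$. It remains to treat $\rho_\eps(u_\eps-u)$.

Let $0\leq\psi\in C_c^\infty(Q)$. By \eqref{cut}, $\partial_tq_\eps$ is the sum of $f_\eps$ and the divergence of a matrix field bounded in $L^1(Q)$. As $W_0^{3,2}(\Omega)\subset C^1(\overline\Omega)$, the sequence $\psi q_\eps$ satisfies the hypotheses of (B). Hence $\iint\psi q_\eps\cdot(u_\eps-u)\to0$. With \eqref{rhou} we obtain
\[
\iint\psi\rho_\eps|u_\eps-u|^2=\iint\psi\rho_\eps u_\eps\cdot(u_\eps-u)-\iint\psi(\rho_\eps u_\eps-\rho_\eps u)\cdot u\to0 .
\]
On the other hand, $\iint\rho_\eps^{2\gamma/3}|u_\eps-u|^2\leq C$ by \eqref{bounds}. Since $1<2<2\gamma/3$, H\"older's inequality for the measure $\psi|u_\eps-u|^2\,dx\,dt$ gives $\iint\psi\rho_\eps^2|u_\eps-u|^2\to0$.
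\end{proof}

By Proposition \ref{press} we may assume that $p_\eps\rightharpoonup\bar p$ in $L^{1+1/\gamma}_\loc(Q)$. Fix $\varphi\in C_c^\infty(Q;\R^3)$ in \eqref{cut}. By Lemma \ref{strong} and \eqref{rhou},
\[
\iint q_\eps\cdot\calT_\eps\varphi=\iint\rho_\eps u\cdot\calT_\eps\varphi+o(1)\to\iint\rho u\cdot(\partial_t+u\cdot\nabla)\varphi .
\]
The term with $f_\eps$ disappears by \eqref{force}. The viscous term converges because $\eta_\eps\nabla\varphi\to\nabla\varphi$ in $L^2(Q)$. The initial term converges because $\eta_\eps(0)\varphi(0)\to\varphi(0)$ in $L^3$ and $\one_{\F_{0,\eps}}q_{0,\eps}\rightharpoonup q_0$ in $L^{3/2}$. Thus $(\rho,u)$ satisfies \eqref{weak} with $\bar p$ in place of the pressure. It remains to show that $\bar p=\rho^\gamma$.

\subsection{Identification of the pressure}

We need only one inequality for the effective viscous flux. Put $\nu=2\mu+\lambda>0$.

\begin{Lemma}\label{flux}
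For $0\leq\psi\in C_c^\infty(Q)$,
\[
\limsup_{\eps\to0}\iint\psi\,(p_\eps-\nu\DIV u_\eps)(\rho_\eps-\rho)\leq0 .
\]
\end{Lemma}

\begin{proof}
Let $\varphi_\eps=\psi(\Phi_\eps-\Phi)$. By \eqref{Phi}, $\varphi_\eps\to0$ uniformly, $\nabla\varphi_\eps$ is bounded in $L^\infty L^3$, and $\calT_\eps\varphi_\eps$ is bounded in $L^2(Q)$. The last integral in \eqref{diff} tends to zero. So do the initial term and the term with $f_\eps$ in $\Lambda_\eps(\varphi_\eps)$. Two terms are left.

In the viscous term we may drop $\eta_\eps$, because $\|1-\eta_\eps\|_{L^\infty L^6}\to0$. Both $\curl\varphi_\eps=\nabla\psi\times(\Phi_\eps-\Phi)$ and $\DIV\varphi_\eps-\psi(\rho_\eps-\rho)=\nabla\psi\cdot(\Phi_\eps-\Phi)$ tend to zero uniformly. Hence \eqref{korn} gives
\[
\iint\eta_\eps\bbS(\nabla u_\eps):\nabla\varphi_\eps=\nu\iint\psi(\rho_\eps-\rho)\DIV u_\eps+o(1).
\]

For the inertial term, take $v\in C_c^\infty((0,T)\times\Omega;\R^3)$. The function $v\cdot\varphi_\eps$ belongs to $W_0^{1,2}((0,T)\times\Omega)$, while $\rho_\eps$ and $\rho_\eps u_\eps$ belong to $L^2(Q)$. So \eqref{cont} gives $\iint\rho_\eps\calT_\eps(v\cdot\varphi_\eps)=0$, and therefore
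\begin{multline*}
\iint q_\eps\cdot\calT_\eps\varphi_\eps=\iint(q_\eps-\rho_\eps u)\cdot\calT_\eps\varphi_\eps\\
+\iint\rho_\eps(u-v)\cdot\calT_\eps\varphi_\eps-\iint\rho_\eps\varphi_\eps\cdot\calT_\eps v .
\end{multline*}
The first integral on the right tends to zero by Lemma \ref{strong}, and the third because $\varphi_\eps\to0$ uniformly. The second is at most $C\|u-v\|_{L^2L^6}$ in absolute value, with $C$ independent of $v$. This can be made arbitrarily small by the choice of $v$. So the inertial term tends to zero, and \eqref{diff} proves the lemma.
\end{proof}

By \eqref{bounds} we may assume that $(\rho_\eps-\rho)\DIV u_\eps\rightharpoonup G$ in $L^{6/5}(Q)$. For $a,b\geq0$ one has $|a-b|^{\gamma+1}\leq(a^\gamma-b^\gamma)(a-b)$, and thus
\[
\eta_\eps|\rho_\eps-\rho|^{\gamma+1}\leq p_\eps(\rho_\eps-\rho)-\rho^\gamma\eta_\eps(\rho_\eps-\rho).
\]
Here $\rho^\gamma\in L^{1+1/\gamma}_\loc(Q)$ and $\eta_\eps(\rho_\eps-\rho)\rightharpoonup0$ in $L^{\gamma+1}_\loc(Q)$, by Proposition \ref{press}. Lemma \ref{flux} now gives, for all $0\leq\psi\in C_c^\infty(Q)$,
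\begin{equation}\label{last}
\limsup_{\eps\to0}\iint\psi\,\eta_\eps|\rho_\eps-\rho|^{\gamma+1}\leq\nu\iint\psi\,G .
\end{equation}
In particular $G\geq0$.

On the other hand, apply (C) to $(\rho_\eps,u_\eps)$ and to $(\rho,u)$. The initial terms cancel in the limit by \eqref{data}, so
\begin{align*}
\iint G&=\lim_{\eps\to0}\iint\rho_\eps\DIV u_\eps-\iint\rho\DIV u\\
&=\int_\Omega(\rho\log\rho)(T)-\lim_{\eps\to0}\int_\Omega(\rho_\eps\log\rho_\eps)(T)\leq0 .
\end{align*}
The inequality holds because $\rho_\eps(T)\rightharpoonup\rho(T)$ in $L^\gamma(\Omega)$ and $\rho\log\rho$ is convex. Hence $G=0$.

Since $|\{\eta_\eps\neq1\}|\to0$, it follows from \eqref{last} that $\rho_\eps\to\rho$ in measure on $Q$. Then $p_\eps\to\rho^\gamma$ in measure, and so $\bar p=\rho^\gamma$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{All} Allaire, G. (1991). Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II. Arch. Rational Mech. Anal., 113, 209--259 and 261--298.

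\bibitem{Bra} Bravin, M. (2024). Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two. J. Evol. Equ., 24. arXiv:2208.11166.

\bibitem{BFRZ} Bravin, M., Feireisl, E., Roy, A., Zarnescu, A. (2026). On the impact of clusters of rigid balls on the motion of a viscous fluid. arXiv:2607.16470.

\bibitem{BN} Bravin, M., Ne\v{c}asov\'a, \v{S}. (2023). On the vanishing rigid body problem in a viscous compressible fluid. J. Differential Equations, 345, 45--77. Statements are quoted from arXiv:2011.05040.

\bibitem{DL} DiPerna, R. J., Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math., 98, 511--547.

\bibitem{Fei} Feireisl, E. (2003). On the motion of rigid bodies in a viscous compressible fluid. Arch. Rational Mech. Anal., 167, 281--308.

\bibitem{FRZ} Feireisl, E., Roy, A., Zarnescu, A. (2022). On the motion of a small rigid body in a viscous compressible fluid. arXiv:2208.07933.

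\bibitem{FRZ:inc} Feireisl, E., Roy, A., Zarnescu, A. (2022). On the motion of a large number of small rigid bodies in a viscous incompressible fluid. arXiv:2209.09284.

\bibitem{FGS} Frehse, J., Goj, S., Steinhauer, M. (2005). $L^p$-estimates for the Navier--Stokes equations for steady compressible flow. Manuscripta Math., 116, 265--275.

\bibitem{GT} Gilbarg, D., Trudinger, N. S. (2001). Elliptic partial differential equations of second order. Springer.

\bibitem{HI} He, J., Iftimie, D. (2018). On the small rigid body limit in 3D incompressible flows. arXiv:1812.09196.

\bibitem{LT} Lacave, C., Takahashi, T. (2017). Small moving rigid body into a viscous incompressible fluid. Arch. Rational Mech. Anal., 223, 1307--1335.

\bibitem{Lions} Lions, P.-L. (1998). Mathematical topics in fluid mechanics, Vol. 2: Compressible models. Oxford University Press.

\bibitem{LS} Lu, Y., Schwarzacher, S. (2018). Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes. J. Differential Equations, 265, 1371--1406.

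\bibitem{NS} Novotn\'y, A., Stra\v{s}kraba, I. (2004). Introduction to the mathematical theory of compressible flow. Oxford University Press.

\bibitem{OP} Oschmann, F., Pokorn\'y, M. (2023). Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$. arXiv:2302.13789.

\bibitem{PS} Plotnikov, P. I., Soko{\l}owski, J. (2005). Concentrations of stationary solutions to compressible Navier--Stokes equations. Comm. Math. Phys., 258, 567--608.

\bibitem{Sim} Simon, J. (1987). Compact sets in the space $L^p(0,T;B)$. Ann. Mat. Pura Appl., 146, 65--96.

\end{thebibliography}
\end{document}
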